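\documentclass{amsart}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Complementably minimal spaces and a shifted logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that Schlumprecht's space, the spaces $S_{p,r}$ obtained from it by complex interpolation, and the duals of all these spaces are complementably minimal.
\end{abstract}

\maketitle

\section{Introduction}

An infinite-dimensional Banach space $X$ is \emph{complementably minimal} when each of its closed infinite-dimensional subspaces contains a copy of $X$ that is complemented in $X$. Pe\l czy\'nski \cite{P} established this property for $c_0$ and $\ell_p$, $1\le p<\infty$. The next example was Schlumprecht's space $S$ (\cite{S}, \cite{AS}). Casazza, Kalton, Kutzarova and Masty\l o then interpolated $S$ with the spaces $\ell_t$ to obtain a family $S_{p,r}$, $1\le p<r\le\infty$, which includes super-reflexive spaces. Their main result (\cite{CKKM}, Theorem 8) is that every $S_{p,r}$ and every $S_{p,r}^*$ is complementably minimal. For related work on mixed Tsirelson spaces and their duals see \cite{M} and \cite{MP}.

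The difficult step is to show that a rapidly increasing sequence of $\ell_1$-averages in $S$ is dominated by the unit vector basis. In \cite{CKKM} this is quoted from a preprint of Schlumprecht. The simplest earlier proof known to us is that of Androulakis and Schlumprecht (\cite{AS}, Theorem 2.4 and Lemma 2.6). They introduce a scale of equivalent norms and prove that little is lost in passing from the index $\rho$ to the index $\rho^{\log_2(\rho+1)}$. They then run an induction through the whole scale, controlling the losses by an infinite product and a summable sequence of errors.

In this note we reprove the theorem of \cite{CKKM} in full, replacing that machinery by one extremal argument (Proposition 1). The new idea is to measure splittings into $l$ pieces against $B+\log_2 l$, where $B$ is a large constant. The shift gains $B$ and costs only a multiple of $\log B$. The resulting estimate applies to arbitrary averages, so we need neither almost isometric copies of $\ell_1^n$ nor a passage to subsequences. We also avoid the extrapolation theorem used in \cite{CKKM}.

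Several ingredients are borrowed. The idea of refining an optimal splitting and comparing the gain with the cost comes from \cite{AS}, Lemma 2.6, and the earlier statement closest to Proposition 1 is Lemma 3.3 of that paper. Rapidly increasing averages, and the way we cut their sums in two, come from \cite{S}, \cite{GM} and \cite{AS}. Section 3 follows the plan of \cite{CKKM} and uses the blocking argument of James \cite{J}.

\section{Some estimates in Schlumprecht's space}

Scalars may be real or complex. Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $e_j$, and let $\|\cdot\|_p$ be the $\ell_p$-norm. The restriction of $x$ to $E\subset\mathbb N$ is written $Ex$. We write $x<y$ if the support of $x$ lies entirely to the left of that of $y$. Vectors $x_1<\dots<x_n$ are called \emph{successive}; zero vectors may occur anywhere in such a list. For a norm $N$ on $c_{00}$ and $m\in\mathbb N$, define a new norm by
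\[
N_{(m)}(x)=\max\sum_i N(E_ix),
\]
where the maximum is over all partitions $(E_i)$ of $\mathbb N$ into at most $m$ intervals.

Throughout, $f(m)=\log_2(m+1)$, and $\|\cdot\|$ without a subscript is the norm of $S$. This is the lattice norm on $c_{00}$ that satisfies
\begin{equation}\label{def}
\|x\|=\max\Big\{\|x\|_\infty,\ \max_{m\ge2}\frac{\|x\|_{(m)}}{f(m)}\Big\}.
\end{equation}
From \cite{S} we take only the existence of this norm and the elementary formula
\begin{equation}\label{fund}
\|e_1+\dots+e_n\|=n/f(n).
\end{equation}

If $x_1<\dots<x_n$, then
\begin{equation}\label{low}
\sum_j\|x_j\|\le f(n)\Big\|\sum_jx_j\Big\|
\qquad\text{and}\qquad
\Big\|\sum_j\|x_j\|e_j\Big\|\le\Big\|\sum_jx_j\Big\|.
\end{equation}
The first inequality is contained in \eqref{def}. For the second, put $a=\sum\|x_j\|e_j$ and use induction on the size of $\supp a$. The case $\|a\|=\|a\|_\infty$ is clear. Otherwise $\|a\|=f(m)^{-1}\sum\|E_ia\|$ for some $m\ge2$ and some partition into at most $m$ intervals. No $E_ia$ equals $a$, since $f(m)>1$. Now apply the inductive hypothesis to each $E_ia$, and then the first inequality.

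Our main tool says that the norm of $S$ grows by at most a constant factor if, in \eqref{def}, we allow twice as many pieces and an additional initial term.

\begin{proposition}
Let $N$ be a norm on $c_{00}$ with $N\ge\|\cdot\|$. Suppose that for each $a\in c_{00}$ there are an integer $m\ge2$ and a decomposition $a=b+c$, $b<c$, such that
\begin{equation}\label{hyp}
N(a)\le\|b\|+\frac{N_{(2m)}(c)}{f(m)}.
\end{equation}
Then $N(a)\le63\|a\|$ for all $a\in c_{00}$.
\end{proposition}

\begin{proof}
Put $g(l)=63+\log_2l$. Fix $d\in\mathbb N$, and let $C$ be the least constant such that
\begin{equation}\label{best}
N_{(l)}(x)\le Cg(l)\|x\|\qquad\text{whenever }l\ge1\text{ and }\supp x\subset[1,d].
\end{equation}
It suffices to prove $C\le1$, since we may then take $l=1$. Suppose that $C>1$.

Only the values $l\le d$ matter in \eqref{best}, so by compactness equality holds for some $l$ and some vector $a$ with $\|a\|=1$. Thus $a=a_1+\dots+a_l$ with $a_1<\dots<a_l$ and
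\[
\sum_{i=1}^lN(a_i)=Cg(l).
\]
Apply \eqref{hyp} to each $a_i$, obtaining $b_i,c_i,m_i$. Set $f_i=f(m_i)$ and $s_i=N_{(2m_i)}(c_i)/f_i$, so that
\[
N(a_i)\le\|b_i\|+s_i.
\]
Since $f_i>3/2$, the sets $I_k=\{i:2^k\le f_i<2^{k+1}\}$, $k\ge0$, partition $\{1,\dots,l\}$. We claim that
\begin{equation}\label{dyadic}
\sum_{i\in I_k}s_i\le6C\qquad(k\ge0).
\end{equation}

Fix $k$. For each $i\in I_k$, replace $a_i$ by $b_i$ followed by the pieces of $c_i$ that attain $N_{(2m_i)}(c_i)$. The number of new pieces is at most $2m_i+1<2^{f_i+1}\le2^{3\cdot2^k}$, and their $N$-norms add up to
\[
N(b_i)+f_is_i\ \ge\ N(a_i)+(f_i-1)s_i\ \ge\ N(a_i)+2^{k-1}s_i.
\]
We have now split $a$ into at most $2^{3\cdot2^k}l$ successive pieces. Hence, by \eqref{best},
\[
Cg(l)+2^{k-1}\sum_{i\in I_k}s_i\le Cg\big(2^{3\cdot2^k}l\big)=Cg(l)+3\cdot2^kC,
\]
which proves \eqref{dyadic}.

Next we apply \eqref{best} to $c_i$. As $g(2m_i)\le64+f_i$, this gives $f_is_i\le C(64+f_i)\|c_i\|$. For $i\in I_k$ it follows that
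\[
s_i=\frac{f_is_i}{64+f_i}+\frac{64s_i}{64+f_i}\le C\|c_i\|+\min(1,2^{6-k})\,s_i.
\]
The $2l$ vectors $b_1,c_1,\dots,b_l,c_l$ are successive and have sum $a$. Using $C>1$, \eqref{low} and \eqref{dyadic}, we obtain
\begin{align*}
Cg(l)=\sum_{i=1}^lN(a_i)
&\le C\sum_{i=1}^l\big(\|b_i\|+\|c_i\|\big)+6C\sum_{k\ge0}\min(1,2^{6-k})\\
&\le Cf(2l)+48C\ \le\ C(50+\log_2l).
\end{align*}
This contradicts $g(l)=63+\log_2l$.
\end{proof}

An \emph{$n$-average} is a vector $y=\frac1n(x_1+\dots+x_n)$ with $x_1<\dots<x_n$ and $\|x_i\|\le1$. Such a vector satisfies $\|y\|_\infty\le\|y\|\le1$, and also
\begin{equation}\label{av}
\|y\|_{(m)}\le2\qquad(m\le n).
\end{equation}
Indeed, a partition into at most $m$ intervals cuts $x_1,\dots,x_n$ into fewer than $n+m$ nonzero pieces in all, each of norm at most one.

\begin{proposition}
Let $y_1<y_2<\cdots$ be nonzero vectors, where $y_j$ is an $n_j$-average, $n_1<n_2<\cdots$, and $f(n_{j+1})\ge\max\supp y_j$ for all $j$. Then
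\[
\Big\|\sum_ja_jy_j\Big\|\le126\|a\|\qquad(a\in c_{00}).
\]
\end{proposition}

\begin{proof}
Write $Ya=\sum a_jy_j$. It is enough to verify \eqref{hyp} for the norm
\[
N(a)=\max\{\|a\|,\tfrac12\|Ya\|\}.
\]
If $N(a)=\|a\|$, take $b=a$ and $c=0$. Otherwise $\|Ya\|>2\|a\|\ge\|Ya\|_\infty$, so there is $m\ge2$ with
\[
2f(m)N(a)=\|Ya\|_{(m)}.
\]
Let $b$ be the restriction of $a$ to $\{j:n_j<m\}$, and let $c=a-b$.

If $b\ne0$, let $h$ be the last index with $n_h<m$. The vector $\sum_{j<h}y_j$ has at most $f(n_h)\le f(m)$ nonzero coordinates, each of modulus at most one. Therefore
\[
\|Yb\|_{(m)}\le\|b\|_\infty\Big(\Big\|\sum_{j<h}y_j\Big\|_1+\|y_h\|_{(m)}\Big)\le2f(m)\|b\|.
\]

Now take a partition $(E_i)$ attaining $\|Yc\|_{(m)}$, and put $F_i=\{j:\supp y_j\subset E_i\}$. The set $J$ of indices that lie in no $F_i$ has fewer than $m$ elements. Thus the sets $F_i$ and the singletons of $J$ partition $\mathbb N$ into at most $2m$ intervals. Since $n_j\ge m$ whenever $c_j\ne0$, \eqref{av} gives
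\[
\|Yc\|_{(m)}\le\sum_i\|Y(F_ic)\|+2\sum_{j\in J}|c_j|\le2N_{(2m)}(c).
\]
Adding the two estimates and dividing by $2f(m)$ yields \eqref{hyp}.
\end{proof}

\section{The spaces $S_{p,r}$ and their duals}

Fix $1\le p<r\le\infty$, and let $q$ be conjugate to $p$. Put $\theta=\frac1p-\frac1r$ and $t=(1-\theta)r$, with $t=\infty$ if $r=\infty$. Then $0<\theta\le1\le t$ and
\begin{equation}\label{exp}
\theta+\frac{1-\theta}{t}=\frac1p.
\end{equation}
As in \cite{CKKM}, $X=S_{p,r}$ is the Calder\'on product $S^\theta\ell_t^{1-\theta}$ (see \cite{C}). It is the completion of $c_{00}$ under the lattice norm
\[
\|x\|_X=\inf\big\{\|y\|^\theta\|z\|_t^{1-\theta}:\ y,z\in c_{00},\ |x|\le|y|^\theta|z|^{1-\theta}\big\}.
\]
When $\theta=1$, factors with exponent zero are omitted, and $X=S$. By compactness and scaling, each $x\in c_{00}$ has a \emph{factorization} $|x|=y^\theta z^{1-\theta}$, in which $y,z\ge0$ have the same support as $x$ and $\|y\|=\|z\|_t=\|x\|_X$. We also regard $c_{00}$ as a subspace of $X^*$, by means of the pairing $\langle x,x^*\rangle=\sum x(i)x^*(i)$.

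\begin{proposition}
Suppose that $x=x_1+\dots+x_n$ with $x_1<\dots<x_n$. Then:
\begin{enumerate}
\item[(a)] $\big\|\sum_j\|x_j\|_Xe_j\big\|_X\le\|x\|_X$;
\item[(b)] $\sum_j\|x_j\|_X\le f(n)n^{1/q}\|x\|_X$;
\item[(c)] $\|x\|_{X^*}\le f(n)n^{1/q}\max_j\|x_j\|_{X^*}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a factorization $|x|=y^\theta z^{1-\theta}$, and let $y_j,z_j$ be the restrictions of $y,z$ to $\supp x_j$. Then $\|x_j\|_X\le\|y_j\|^\theta\|z_j\|_t^{1-\theta}$. By \eqref{low}, the sequence $(\|y_j\|)_j$ has norm at most $\|x\|_X$ in $S$. The sequence $(\|z_j\|_t)_j$ has norm $\|x\|_X$ in $\ell_t$. This proves (a). By H\"older's inequality, \eqref{low} and \eqref{exp},
\[
\sum_j\|x_j\|_X\le\Big(\sum_j\|y_j\|\Big)^\theta\Big(\sum_j\|z_j\|_t\Big)^{1-\theta}\le f(n)^\theta n^{1/q}\|x\|_X,
\]
which gives (b). For (c), let $v\in c_{00}$ and $E_j=\supp x_j$. Then $|\langle v,x\rangle|\le\sum_j\|E_jv\|_X\|x_j\|_{X^*}$, and we apply (b) to the vectors $E_jv$.
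\end{proof}

\begin{remark}
By (b), a sum of $n$ successive unit vectors of $X$ has norm at least $n^{1/p}/f(n)$. The basis is therefore boundedly complete. So $X$ is also the space of all sequences whose truncations are bounded in norm, which is the description used in \cite{CKKM}.
\end{remark}

A \emph{block subspace} is the linear span of an infinite sequence of successive nonzero vectors in $c_{00}$. We call $(w,w^*)\in c_{00}\times c_{00}$ an \emph{$n$-pair} if $\langle w,w^*\rangle=1$, $\|w^*\|_{X^*}\le2$, and
\[
w=n^{-1/p}(u_1+\dots+u_n)\quad\text{with }u_1<\dots<u_n\text{ and }\|u_i\|_X\le1.
\]

\begin{proposition}
Let $U$ be a block subspace and $n\in\mathbb N$. There is an $n$-pair with $w\in U$ and $\supp w^*\subset\supp w$. There is also an $n$-pair with $w^*\in U$ and $\supp w\subset\supp w^*$.
\end{proposition}

\begin{proof}
Suppose that all nonzero $u_1<\dots<u_n$ in $U$ satisfy
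\[
\Big\|\sum u_i\Big\|_X\le\tfrac12n^{1/p}\max\|u_i\|_X.
\]
By iteration, a sum of $n^k$ successive vectors of $U$ with $X$-norm one has norm at most $2^{-k}n^{k/p}$. Proposition 3(b) then gives $2^k\le f(n^k)$ for all $k$, which is false. Hence there are $u_1<\dots<u_n$ in $U$ with $\max\|u_i\|_X=1$ such that $w=n^{-1/p}\sum u_i$ has $\|w\|_X\ge\frac12$. Let $w^*$ be a suitable multiple of a norming functional of $w$, restricted to $\supp w$.

Similarly, suppose that all nonzero $u_1^*<\dots<u_n^*$ in $U$ satisfy
\[
\Big\|\sum u_i^*\Big\|_{X^*}\ge2n^{1/q}\min\|u_i^*\|_{X^*}.
\]
Iteration and Proposition 3(c) again give $2^k\le f(n^k)$ for all $k$. Hence there are $u_1^*<\dots<u_n^*$ in $U$ with $\min\|u_i^*\|_{X^*}=1$ such that $w^*=n^{-1/q}\sum u_i^*$ has $\|w^*\|_{X^*}\le2$. Choose $u_i$ supported in $\supp u_i^*$ with $\|u_i\|_X\le1$ and $\langle u_i,u_i^*\rangle=1$, and put $w=n^{-1/p}\sum u_i$.
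\end{proof}

\begin{proposition}
For $j\in\mathbb N$, let $(w_j,w_j^*)$ be an $n_j$-pair and let $E_j=\supp w_j\cup\supp w_j^*$. Suppose that $n_j<n_{j+1}$, $\max E_j<\min E_{j+1}$ and $\max E_j\le f(n_{j+1})$ for all $j$. Then
\[
Wa=\sum_ja_jw_j\qquad\text{and}\qquad Qx=\sum_j\langle x,w_j^*\rangle e_j
\]
define operators on $X$ with $\|W\|\le126$, $\|Q\|\le2$ and $QW=I$.
\end{proposition}

\begin{proof}
Factorize each of the $n_j$ vectors $u_i$ that make up $w_j$. Let $y_j$ be $n_j^{-1}$ times the sum of the $S$-factors, and let $z_j$ be $n_j^{-1/t}$ times the sum of the $\ell_t$-factors. Then $y_j$ is an $n_j$-average, $\|z_j\|_t\le1$, and both have the same support as $w_j$. By \eqref{exp}, $|w_j|=y_j^\theta z_j^{1-\theta}$.

If $|a|=b^\theta c^{1-\theta}$ is a factorization of $a\in c_{00}$, then $|Wa|=(\sum b_jy_j)^\theta(\sum c_jz_j)^{1-\theta}$. Proposition 2 now gives
\[
\|Wa\|_X\le(126\|b\|)^\theta\|c\|_t^{1-\theta}\le126\|a\|_X.
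\]
For $x\in c_{00}$ we have $|\langle x,w_j^*\rangle|\le2\|E_jx\|_X$, so $\|Qx\|_X\le2\|x\|_X$ by Proposition 3(a). Finally, $QWe_j=e_j$ for all $j$.
\end{proof}

\begin{theorem}
For all $1\le p<r\le\infty$, both $S_{p,r}$ and $S_{p,r}^*$ are complementably minimal.
\end{theorem}

\begin{proof}
Let $U$ be a block subspace. Apply Proposition 4 repeatedly to tails of $U$, choosing $n_{j+1}$ after the $j$th pair. This produces pairs as in Proposition 5, and we may arrange either that every $w_j$ lies in $U$ or that every $w_j^*$ does. With the first choice, $W$ embeds $X$ into the closure of $U$, and $WQ$ is a projection onto its range.

It follows that the basis of $X$ is shrinking. Otherwise some functional is bounded away from zero on a normalized block basis, which by unconditionality is equivalent to the $\ell_1$-basis. Take $U$ to be its span. Since $\|w_j\|_X\ge\frac12$, we get $\|w_1+\dots+w_n\|_X\ge\gamma n$ for some $\gamma>0$ and all $n$. But \eqref{fund} and \eqref{exp} give
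\[
\|w_1+\dots+w_n\|_X\le126\|e_1+\dots+e_n\|_X\le126\,n^{1/p}f(n)^{-\theta}=o(n).
\]

Thus $(e_j)$ is also a $1$-unconditional basis of $X^*$. Now let $U$ again be arbitrary, and make the second choice. Since $Q^*e_j=w_j^*$ and $W^*Q^*=I$, the operator $Q^*$ embeds $X^*$ into the closure of $U$ in $X^*$, and $Q^*W^*$ is a projection onto its range.

Finally, let $Z$ be $X$ or $X^*$, and let $V$ be a closed infinite-dimensional subspace of $Z$. A gliding hump argument gives a normalized block basis $(u_i)$ of $Z$ and vectors $v_i\in V$ with $\sum\|u_i-v_i\|_Z<1$. Let $\phi_i$ be a norming functional of $u_i$ supported in $\supp u_i$. Then
\[
Tx=x+\sum_i\phi_i(x)(v_i-u_i)
\]
is an automorphism of $Z$ with $Tu_i=v_i$. We have shown that the closed span of $(u_i)$ contains a copy of $Z$ complemented in $Z$, and $T$ carries this to a complemented copy inside $V$.
\end{proof}

\begin{remark}
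The case $p=1$, $r=\infty$ covers $S$ and $S^*$. In every block subspace, the isomorphisms and projections constructed above have constants at most $252$, independently of $p$ and $r$. For $1<p<r<\infty$ the space $S_{p,r}$ is $p$-convex and $r$-concave, hence uniformly convex (\cite{LT}, Section 1.f). These are the super-reflexive examples of \cite{CKKM}.
\end{remark}

\end{document}
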